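\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\sfq}{\mathsf q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
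\title[Degenerations of conformal Hodge theory]{The Degenerations of Conformal Hodge Theory\\and Their Codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C18, 58J50, 58A14}
\keywords{Branson--Gover operators, conformal harmonics, transversality, point interactions}
\begin{document}

\begin{abstract}
Chen, Kao and Lien proved that, for an open dense set of metrics on a closed manifold of dimension \(2N\ge4\), the map from conformal harmonic \(k\)-forms to de Rham cohomology is bijective for \(1\le k<N\). We determine which failures of bijectivity occur, and in what codimension. On every closed connected manifold of this dimension, the dimensions \(\nu_k\) of the kernel and \(\rho_k\) of the cokernel take all values with \(\rho_k\le\min(\nu_k,b_k)\), simultaneously in all degrees. Outside a closed set of infinite codimension, the metrics with given values form a nonempty submanifold of codimension \(\sum_k\{\nu_k(\nu_k+1)/2+(\nu_k-\rho_k)(b_k-\rho_k)\}\). The image of the map and the \(Q\)-pairing on it can be prescribed arbitrarily, and the pairing is generically nondegenerate. All of this remains true when the metric is held fixed outside an arbitrarily small open set.
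\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In the conformal Hodge theory of Branson and Gover \cite{BG}, the harmonic forms of a metric are replaced by a space of closed forms that depends only on its conformal class. They conjectured that this space generically maps onto de Rham cohomology; see also \cite[Conjecture 3.3]{CG}. Chen, Kao and Lien \cite{CKL} recently proved that the map is bijective on an open dense set of metrics. Their theorem does not say which kernels and cokernels occur on the complement, or how many parameters a family of metrics needs in order to meet them. We answer both questions, on every manifold and in all degrees at once.

Let \(M\) be a closed connected manifold of dimension \(n=2N\ge4\), with Betti numbers \(b_k\). For \(1\le k<N\), let \(Q_{k,g}\) be the Branson--Gover operator on closed \(k\)-forms, normalized to have principal part \((d\delta_g)^{N-k}\). The \emph{\(Q\)-pairing}
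\[
 q^k_g(u,v)=\int_M\langle Q_{k,g}u,v\rangle_g\,dV_g
\]
on closed forms is symmetric and conformally invariant \cite[Theorem 2.8]{BG}. Put
\begin{gather*}
 \HH^k_g=\{e\in\Omega^k(M):de=0,\ \delta_gQ_{k,g}e=0\},\qquad
 J^k_g:\HH^k_g\to H^k(M;\R),\quad e\mapsto[e],\\
 \nu_k(g)=\dim\ker J^k_g,\qquad \rho_k(g)=\dim\coker J^k_g.
\end{gather*}
Thus \(\nu_k\) is the dimension of \(\ker(\delta_gQ_{k,g}d)/\ker d\), and strong regularity in degree \(k-1\) means \(\nu_k=0\). The Fredholm alternative (Section~\ref{sec:reduction}) gives
\begin{equation}\label{eq:type}
 0\le\rho_k\le\min(\nu_k,b_k).
\end{equation}
A \emph{type} is a sequence of pairs of integers \((\nu,\rho)=(\nu_k,\rho_k)_{1\le k<N}\) satisfying \eqref{eq:type}.

Fix a metric \(g_0\) and a nonempty open set \(U\subset M\). Let \(\MM\) be the space of smooth metrics equal to \(g_0\) on \(M\setminus U\), with the \(C^\infty\) topology, and let \(\TT\) be its tangent space. For \(U=M\) this is the space of all metrics. A subset of \(\MM\) has \emph{infinite codimension} if, for every \(p\), it is contained in a countable union of submanifolds of codimension \(p\).

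\begin{theorem}[Existence and codimension of every type]\label{thm:main}
There is a closed set \(\Sigma\subset\MM\) of infinite codimension such that, for every type \((\nu,\rho)\), the metrics of that type in \(\MM\setminus\Sigma\) form a nonempty submanifold of codimension
\begin{equation}\label{eq:cod}
 \cod(\nu,\rho)=\sum_{k=1}^{N-1}\Bigl\{\frac{\nu_k(\nu_k+1)}2+(\nu_k-\rho_k)(b_k-\rho_k)\Bigr\}.
\end{equation}
\end{theorem}

In particular, on every \(M\) and in every degree, strong regularity fails in codimension exactly one. So does surjectivity of \(J^k_g\) whenever \(b_k>0\). Hence the genericity assumption in the Branson--Gover conjecture is needed on every manifold for which the conjecture is not vacuous. By contrast, \(\dim\HH^k_g=b_k+\nu_k-\rho_k\) differs from \(b_k\) only in codimension \(b_k+1\).

The set \(\Sigma\) is defined as follows. Call \(g\in\MM\) \emph{transversal} if the linear map
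\begin{equation}\label{eq:variation-map}
 \TT\longrightarrow\bigoplus_{k=1}^{N-1}\Sym^2(\HH^k_g)^*,\qquad
 h\longmapsto\Bigl(\frac{d}{dt}\Big|_{t=0}q^k_{g+th}\big|_{\HH^k_g}\Bigr)_k,
\end{equation}
is surjective. Let \(\Sigma\) be the set of metrics that are not transversal.

\begin{theorem}[Transversality]\label{thm:transversal}
The set \(\Sigma\) is closed and has infinite codimension.
\end{theorem}

The set \(\Sigma\) need not be empty: on a flat torus the map \eqref{eq:variation-map} is zero. We make no assertion about the local structure of the strata at points of \(\Sigma\).

\begin{corollary}[Generic families]\label{cor:families}
Let \(P\) be a compact manifold of dimension \(d\ge0\), possibly with boundary. For a residual set of smooth families \(P\to\MM\), every member of the family satisfies \(\cod(\nu,\rho)\le d\). Conversely, each type with \(\cod(\nu,\rho)\le d\) occurs in a nonempty open set of families.
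\end{corollary}

Since \(\nu_k\) is upper semicontinuous, the case \(d=0\), \(U=M\) is the main theorem of \cite{CKL}. We can also prescribe more than dimensions.

\begin{corollary}[Prescribed image and \(Q\)-pairing]\label{cor:prescribe}
For each \(1\le k<N\), choose a subspace \(Z_k\subset H^k(M;\R)\), a symmetric bilinear form \(\beta_k\) on \(Z_k\), and an integer \(\nu_k\ge\codim Z_k\). There is \(g\in\MM\setminus\Sigma\) such that, for all \(k\),
\[
 \im J^k_g=Z_k,\qquad\dim\ker J^k_g=\nu_k,\qquad
 q^k_g(u,v)=\beta_k([u],[v])\quad(u,v\in\HH^k_g).
\]
On an open dense subset of \(\MM\), every \(J^k_g\) is bijective and every \(q^k_g\) is nondegenerate on \(\HH^k_g\).
\end{corollary}

For oriented \(M\), the last assertion says that the map \([e]\mapsto[*Q_{k,g}e]\), \(e\in\HH^k_g\), of \cite{BG} is generically a conformally invariant isomorphism \(H^k(M;\R)\to H^{n-k}(M;\R)\).

Before \cite{CKL}, surjectivity of \(J^k_g\) was known for conformally Einstein metrics \cite{GS} and for metrics with \(q^k_g\ge0\) \cite{AG}. Singer's example, recalled in \cite[Section 1]{CKL}, has \(\nu_1>0\) on the product of a two-sphere and a hyperbolic surface. Generic invertibility of the conformal Laplacian is proved in \cite{GHJL}. From \cite{CKL} we take the principal symbols of the metric variations of \(Q_{k,g}\), restated in Proposition~\ref{prop:CKL}. They are an essential input.

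Surjectivity of \eqref{eq:variation-map} is a version of the transversality hypothesis of Arnold \cite{Arnold} and Colin de Verdi\`ere \cite{CdV88}. For eigenvalues of the Laplace--Beltrami operator, Greilhuber and Kepplinger \cite{GK} proved that it fails only in infinite codimension. We follow them in differentiating a pointwise quadratic relation and exploiting the singularity of a Green kernel. Their conformal variations have no effect here, and the relation has to be differentiated twice. The algebraic step in Lemma~\ref{lem:diagonal} resembles the theory of exact relations for composites \cite{GMS}. For existence we use Colin de Verdi\`ere's principle that a transversal multiplicity in a finite model survives approximation \cite{CdV86}. Our model consists of point interactions, which arise from shrinking zero-energy resonances as in \cite{AGHH}. It uses a polygon with alternating charges, which Grinevich and Novikov \cite{GN} studied for Schr\"odinger operators in \(\R^3\).

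\subsection*{Proof strategy}
Section~\ref{sec:reduction} reduces \(q^k_g\) locally to a finite symmetric matrix, from which \eqref{eq:cod} is read off at transversal metrics.

Section~\ref{sec:transversality} proves Theorem~\ref{thm:transversal}. If \(\Sigma\) were too large, there would be a double form \(C(x,x')=\sum c^{ab}u_a(x)\otimes u_b(x')\), with \(u_a\in\HH^k_g\), satisfying a pointwise relation that can be differentiated in all directions of a subspace of finite codimension. To second order, a rapidly oscillating variation acts like a matrix potential at one point. The singular field produced by this potential forces further relations, until \(C\) vanishes to infinite order on the diagonal. This contradicts unique continuation.

Section~\ref{sec:existence} proves nonemptiness. The index of \(q^k_g\) on exact forms is unbounded as \(g\) varies, so some metric on the sphere has a simple kernel in degree \(k\) and no kernel in the other degrees. Small copies of this metric, inserted into \(U\), interact through a matrix whose diagonal we control. Section~\ref{sec:model} arranges the copies so that this matrix has large nullity, transversally. Every type occurs near a transversal metric of sufficiently large nullity.

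\section{Preliminaries}\label{sec:prelim}

\subsection{The operators and notation}
When \(k\) is fixed we put \(m=N-k\) and often omit \(k\). A \emph{source} is a density-valued \(k\)-vector field. Sources pair with \(k\)-forms by integration, written \((\phi,u)\), and \(\delta\) is the transpose of \(d\). A metric identifies sources with forms and \(\delta\) with \(\delta_g\). On \(\R^n\) we always use the Euclidean identification.

The natural formula for \(Q_{k,g}\) makes sense on all \(k\)-forms. We symmetrize it and add a multiple of \((\delta_gd)^m\), so that its principal part becomes \(\Delta_g^m\), where \(\Delta_g=d\delta_g+\delta_gd\). On closed forms this changes neither \(q_g\) nor \(\delta_gQ_{k,g}\). We denote the result by \(Q_g\) and regard it as a map from forms to sources. It is a symmetric natural differential operator, its coefficients depend smoothly on finitely many jets of \(g\), and it equals \(\Delta_g^m\) where \(g\) is flat. Also \(Q_{c^2g}=Q_g\) for constants \(c>0\).

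For a unit covector \(\xi\), define endomorphisms of \(\Lambda^k\) by
\[
 P_\xi=\xi\wedge\iota_\xi,\qquad R_\xi=1-2P_\xi .
\]
Thus \(R_\xi\) is the action of the reflection in \(\xi^\perp\). The fundamental solution of \(\Delta^{m+1}\) on \(\R^n\) is a nonzero multiple of \(|x|^{2-2k}\) for \(k\ge2\), and of \(\log|x|\) for \(k=1\). Differentiating twice shows that \(\EE=d\Delta^{-m-1}\delta\) is convolution with
\begin{equation}\label{eq:flat-kernel}
 \EE(x)=\kappa|x|^{-2k}R_{x/|x|},\qquad\kappa\ne0 .
\end{equation}
Its symbol is \(|\xi|^{-2m}P_{\xi/|\xi|}\), and \(\delta\Delta^m\EE=\delta\). For a constant form \(p\), the closed form \(\EE(x)p\) is the pullback of \(\kappa p\) by the inversion \(x\mapsto x/|x|^2\).

\subsection{Spaces of metrics}
The space \(\MM\) is a convex open subset of an affine space over the separable Fr\'echet space \(\TT\). A function on \(\MM\) is \emph{smooth} if near each point it extends to a smooth function on the \(C^l\) completion, for some \(l\). A \emph{submanifold of codimension \(p\)} is a set that, near each of its points, is the zero set of \(p\) smooth functions with independent differentials. The usual implicit function theorem applies to such functions.

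\begin{lemma}\label{lem:generic}
A set of infinite codimension contains no nonempty submanifold of finite codimension. Given countably many submanifolds and a compact manifold \(P\), the maps transverse to all of them are residual in \(C^\infty(P,\MM)\).
\end{lemma}
\begin{proof}
A submanifold \(S\) meets one of larger codimension in a locally closed subset of \(S\). Comparing tangent spaces shows that this subset has empty interior in \(S\), so Baire's theorem gives the first assertion. For the second, cover each submanifold by countably many closed pieces, on each of which it is defined by one map whose differential is surjective on a fixed finite-dimensional subspace of \(\TT\). Transversality at the points of one piece is an open condition. It is dense by Sard's theorem, applied to the translates of a family by elements of that subspace.
\end{proof}

\subsection{Unique continuation}

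\begin{lemma}\label{lem:ucp}
For every metric \(g\), no nonzero element of \(\HH^k_g\) vanishes on a nonempty open set. Moreover, every nonempty open set contains a point at which no nonzero element of \(\HH^k_g\) vanishes to infinite order.
\end{lemma}
\begin{proof}
We first rewrite the equation for \(e\in\HH^k_g\) as a second-order system. This is a local matter, so we may write \(e=d\alpha_0\) and place the neighborhood in a sphere that bounds a formally Einstein metric \(g_+=r^{-2}(dr^2+g_r)\). The expansion of \(g_r\) is even and has no logarithms through order \(2m\le n-2\). By \cite[Theorem 1.2(i) and Proposition 3.1]{AG}, \(\alpha_0\) has a polyhomogeneous extension \(\alpha\) that is harmonic and coclosed for \(g_+\), with
\[
 \alpha=\alpha_0+\sum_{j=1}^{m+1}r^{2j}\Bigl(\alpha_j+\alpha_j'\wedge\frac{dr}r\Bigr)
 +c\,r^{2m+2}\log r\;\delta_gQ_{k,g}d\alpha_0+O(r^{2m+3}\log r).
\]
The displayed logarithmic term vanishes in our neighborhood. Write \(d\alpha=e(r)+dr\wedge\beta(r)\), and let \(w_j(r)\) be the endomorphism of \(\Lambda^j\) defined by \(\langle u,v\rangle_{g_r}dV_{g_r}=\langle w_j(r)u,v\rangle_g\,dV_g\). Put \(\theta=w_{k-1}\beta\). Since \(d\alpha\) is closed and coclosed,
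\[
 de(r)=0,\qquad\partial_re(r)=d(w_{k-1}^{-1}\theta),\qquad
 \Bigl(\partial_r-\frac{2m+1}r\Bigr)\theta=\delta_g\bigl(w_ke(r)\bigr).
\]
Let \(e_j\) be the coefficient of \(r^{2j}\) in \(e(r)\), so \(e_0=e\), and let \(\theta_j\) be the coefficient of \(r^{2j-1}\) in \(\theta\). The last two equations give
\begin{align*}
 (2j+2)e_{j+1}&=d\theta_{j+1}+(\text{first-order terms in }\theta_1,\dots,\theta_j),&&0\le j<m,\\
 (2j-2m)\theta_{j+1}&=\delta_ge_j+(\text{first-order terms in }e_0,\dots,e_{j-1}),&&0\le j\le m.
\end{align*}
Apply \(d\) to the second line and eliminate the \(\theta_i\). We obtain
\begin{equation}\label{eq:triangular}
 \Delta_ge_j+4(m-j)(j+1)e_{j+1}+\sum_{i<j}D_{ji}e_i=0,\qquad0\le j\le m,
\end{equation}
where the \(D_{ji}\) are differential operators of order at most two. The form \(e_{m+1}\) does not occur, and \(e_1,\dots,e_m\) vanish on any open set on which \(e\) does.

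Suppose that \(e\) vanishes on \(\{\psi>0\}\) near a point \(x_0\) with \(\psi(x_0)=0\) and \(d\psi(x_0)\ne0\). Put \(\varphi=\exp(\lambda(\psi-|x-x_0|^2))\) with \(\lambda\) large. For \(u\) supported near \(x_0\) and large \(\tau\), the Carleman estimate \cite[Theorem 8.3.1]{Hor} reads
\[
 \sum_{i=0}^2\tau^{3/2-i}\|e^{\tau\varphi}\nabla^iu\|_{L^2}\le C\|e^{\tau\varphi}\Delta_gu\|_{L^2}.
\]
It holds for forms because \(\Delta_g\) has scalar principal part. Let \(\mathcal L\) be the operator in \eqref{eq:triangular}. For \(u=(u_0,\dots,u_m)\) supported near \(x_0\), the numbers \(a_j=\tau^{-j}\|e^{\tau\varphi}\Delta_gu_j\|\) satisfy
\[
 a_j\le\tau^{-j}\|e^{\tau\varphi}(\mathcal Lu)_j\|+C\tau^{-1/2}\sum_ia_i .
\]
Summing gives \(\|e^{\tau\varphi}u_0\|\le C\|e^{\tau\varphi}\mathcal Lu\|\) for large \(\tau\). Take \(u_j=\zeta e_j\), with a cutoff \(\zeta\) equal to one near \(x_0\). Then \(\varphi<\varphi(x_0)\) on the compact support of \(\mathcal Lu\), and letting \(\tau\to\infty\) shows that \(e=0\) near \(x_0\). If the interior of the zero set of \(e\) were neither empty nor \(M\), it would contain a coordinate ball whose boundary touches its complement. We have just excluded this, so the first assertion follows.

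Let \(N_x\subset\HH^k_g\) consist of the elements vanishing to infinite order at \(x\). Choose \(y\) in the given open set with \(\dim N_y\) minimal, and choose \(s\) such that \(N_y\) is the kernel of the \(s\)-jet map at \(y\). For \(x\) near \(y\), the kernel of the \(s\)-jet map at \(x\) contains \(N_x\) and has dimension at most \(\dim N_y\). It therefore equals \(N_x\), and the spaces \(N_x\) form a smooth subbundle. If \(x\mapsto e_x\) is a section, differentiating the identities \((\partial^\alpha e_x)(x)=0\) shows that its derivatives in \(x\) are again sections. Hence \(N_x\) is constant near \(y\). Its elements vanish near \(y\), so \(N_y=0\).
\end{proof}

\section{Finite-dimensional reduction and local structure}\label{sec:reduction}

Fix \(g_*\in\MM\) and a degree \(k\). We complete the spaces of closed and exact forms in the Sobolev norm \(H^m\). By G\aa rding's inequality, \(q_g\) is the sum of a coercive form and a compact form. Put \(K=\ker J^k_{g_*}\), and let \(X\) be its \(L^2_{g_*}\)-orthogonal complement in the exact forms. Then \(q_g\) is nondegenerate on \(X\) for \(g\) in a neighborhood \(\mathcal N\) of \(g_*\). Define the Green operator \(\Gamma=\Gamma_g\), from sources to \(X\), by
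\[
 q_g(\Gamma\phi,v)=(\phi,v)\qquad(v\in X).
\]
The system \((d,\delta Q_g)\) is overdetermined elliptic. Hence the compression of \(Q_g\) to \(X\) is invertible on all higher Sobolev spaces as well, and \(\Gamma_g\) depends smoothly on \(g\) in each of them.

Let \(G\) be the Green operator of the elliptic operator \(\delta Q_gd+(d\delta_g)^{m+1}\) on \((k-1)\)-forms, as in \cite[Section 3]{CKL}. It is a classical pseudodifferential operator with principal symbol \(|\xi|^{-2m-2}\). The symmetric operator \(\Gamma-dG\delta\) takes values in exact forms whose images under \(\delta Q_g\) lie in a finite-dimensional space of smooth sections. Its range is therefore a finite-dimensional space of smooth forms, and
\begin{equation}\label{eq:green}
 \Gamma=dG\delta+\text{a smoothing operator}.
\end{equation}
The kernel \(\Gamma(x,y)\) is a double form, smooth off the diagonal and closed in each variable. We use \(g\) to regard double forms as linear maps \(\Lambda^k_y\to\Lambda^k_x\). In coordinates for which \(g(0)\) is Euclidean, \eqref{eq:green} gives
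\begin{equation}\label{eq:green-asymptotics}
 \partial_x^\alpha\bigl(\Gamma(x,0)-\EE(x)\bigr)=o(|x|^{-2k-|\alpha|})\qquad(x\to0).
\end{equation}

Choose a space \(F\cong H^k(M;\R)\) of smooth closed representatives and put \(E=K\oplus F\). For \(u\in E\), the form \(u_g=u-\Gamma_gQ_gu\) is the unique element of \(u+X\) that is \(q_g\)-orthogonal to \(X\). The \emph{reduced form} on \(E\) is \(\sfq_g(u,v)=q_g(u_g,v_g)\). Since \(\HH^k_g\) is the \(q_g\)-orthogonal complement of the exact forms,
\begin{equation}\label{eq:harmonics}
 \HH^k_g=\{u_g:u\in E,\ \sfq_g(u,K)=0\},\qquad[u_g]=[u].
\end{equation}
Thus \(\nu_k(g)\) is the nullity of \(\sfq_g|_K\), and is upper semicontinuous. At \(g_*\), the image of \(J^k\) is the annihilator of \(K\) in \(F\). So \(\rho_k(g_*)\) is the rank of the pairing \(K\times F\to\R\), which proves \eqref{eq:type}.

Dots will denote derivatives along \(g+th\) at \(t=0\). Put
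\[
 S_h=\ddot Q-2\dot Q\,\Gamma\,\dot Q .
\]
The source \(S_hu\) is supported in \(\supp h\) and depends only on \(u\) near \(\supp h\). Differentiating \(q_g(u_g,X)=0\) gives
\begin{equation}\label{eq:derivatives}
\begin{aligned}
 \dot u_g&=-\Gamma\dot Qu_g,&\qquad\ddot u_g&=-\Gamma S_hu_g,\\
 \dot\sfq_g(u,v)&=(\dot Qu_g,v_g),&\ddot\sfq_g(u,v)&=(S_hu_g,v_g).
\end{aligned}
\end{equation}
Carry out the reduction in all degrees. By \eqref{eq:harmonics} and \eqref{eq:derivatives}, the annihilator of the image of \eqref{eq:variation-map} is identified with the space \(\mathcal R_g\) of all \(c=(c_k)\in\bigoplus_k\Sym^2E^k\) such that
\begin{equation}\label{eq:relations}
 \sfq^k_g(u,\cdot)\mathbin{\lrcorner}c_k=0\quad(u\in K^k,\ 1\le k<N),\qquad
 \sum_k\langle\dot\sfq^k_g,c_k\rangle=0\quad(h\in\TT).
\end{equation}
These are linear equations whose coefficients are smooth in \(g\). Hence \(\dim\mathcal R_g\) is upper semicontinuous, and \(\Sigma\) is closed.

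\begin{proposition}\label{prop:local}
Let \(g_*\) be transversal and of type \((\nu,\rho)\). Near \(g_*\), the metrics of this type form a submanifold of codimension \(\cod(\nu,\rho)\). Arbitrarily near \(g_*\) there are transversal metrics of type \((\nu-\rho,0)\).
\end{proposition}
\begin{proof}
In each degree write \(F=F_0\oplus F_1\), where \(F_0\) is the annihilator of \(K\) at \(g_*\). For \(g\) near \(g_*\), the spaces \(K_0(g)=\{u\in K:\sfq_g(u,F_1)=0\}\) have dimension \(\nu_k-\rho_k\) and vary smoothly. Put \(K_0=K_0(g_*)\). Choose \(\Theta_g\in GL(K)\), smooth in \(g\) and equal to the identity at \(g_*\), with \(\Theta_gK_0=K_0(g)\). Extend it by the identity on \(F\) and replace \(\sfq_g\) by \(\Theta_g^*\sfq_g\). Now \(\sfq_g(K_0,F_1)=0\) for all \(g\). The derivative of \(\sfq_g|_{K\oplus F_0}\) at \(g_*\) is unchanged, because \(\sfq_{g_*}(K,K\oplus F_0)=0\). By transversality,
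\begin{equation}\label{eq:submersion}
 g\longmapsto\bigl(\sfq^k_g|_{K^k\oplus F^k_0}\bigr)_k
\end{equation}
is a submersion at \(g_*\).

The metric \(g\) has type \((\nu,\rho)\) exactly when each \(\sfq^k_g\) vanishes on \(K\times K\) and on \(K_0\times F_0\). These are \(\cod(\nu,\rho)\) independent linear conditions on the value of \eqref{eq:submersion}. We can also choose \(g\) near \(g_*\) such that each \(\sfq^k_g|_K\) has kernel exactly \(K_0\) and \(\sfq^k_g(K_0,F_0)=0\). Then \(\ker J^k_g\) has dimension \(\nu_k-\rho_k\) and is \(q_g\)-orthogonal to all closed forms, so \(g\) has type \((\nu-\rho,0)\). It is transversal because \(\Sigma\) is closed.
\end{proof}

\section{The reduced Hessian and transversality}\label{sec:transversality}

\subsection{Oscillating variations}
For a symmetric endomorphism \(H\), let \(H^\sharp\) be its action on forms as a derivation and \(|H|\) its Hilbert--Schmidt norm. Call \((\xi,H)\) \emph{admissible} if \(|\xi|=1\), \(H\xi=0\) and \(\tr H=0\). For such a pair define a symmetric endomorphism of \(\Lambda^k\) by
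\begin{equation}\label{eq:V}
 V(\xi,H)=B\bigl(1-(1+\chi)P_\xi\bigr)\bigl((H^\sharp)^2-\mu|H|^2\bigr),
\end{equation}
where
\[
 \chi=\frac Nk,\qquad\mu=\frac k{4k+2},\qquad B=\frac{m!\,(2k)_m}{2(k)_m^2},\qquad(z)_j=z(z+1)\cdots(z+j-1).
\]

\begin{proposition}[Chen--Kao--Lien]\label{prop:CKL}
Let \(e\) be a closed \(k\)-form. Then \((\ddot Qe,e)=(h,\mathbb Hh)_g\) and \(\delta\dot Qe=\mathcal Fh\) for differential operators \(\mathbb H\) and \(\mathcal F\) of orders at most \(2m\) and \(2m+1\). Their principal symbols at \(x\) depend only on \(g(x)\) and \(e(x)\). For admissible \((\xi,H)\),
\[
 \tfrac12\langle H,\sigma_{2m}(\mathbb H)(\xi)H\rangle=\langle V(\xi,H)e,e\rangle+\chi^2|H^\sharp\iota_\xi e|^2,\qquad
 \sigma_{2m+1}(\mathcal F)(\xi)H=i\chi H^\sharp\iota_\xi e .
\]
On the flat torus \(\R^n/2\pi\mathbb Z^n\), with \(e\) constant, \(\xi=dx^1\), \(H\) diagonal and \(h=H\cos x^1\), the first expression equals \((2\pi)^{-n}(\ddot Qe,e)\).
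\end{proposition}

This is \cite[Lemma 3.3, Proposition 4.1 and Section 5.1]{CKL}. The symbol of \(\mathcal F\) is written there for exact conformal harmonics, but the lemma and proposition from which it is read off assume only that \(e\) is closed. Regarding \(\delta Qe\) as a source rather than a form changes \(\mathcal F\) by an operator of order zero.

Let \(\VV\) be the span of the endomorphisms \eqref{eq:V} of \(\Lambda^k\R^n\). It is \(O(n)\)-invariant, so it is defined at each point of a Riemannian manifold. An orthonormal basis \(\{\xi^i\}\) of covectors gives a basis \(\{\xi^I\}\) of \(\Lambda^k\), indexed by the \(k\)-element subsets \(I\) of \(\{1,\dots,n\}\). If \(V\) is diagonal in this basis, we write \(V_I\) for its entries.

\begin{lemma}\label{lem:separation}
If \(I\ne I'\), the functionals \(V\mapsto V_I\) and \(V\mapsto V_{I'}\) on the diagonal elements of \(\VV\) are linearly independent.
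\end{lemma}
\begin{proof}
Choose \(i\in I\setminus I'\) and \(i'\in I'\setminus I\). Since \(2k\le n-2\), there are distinct \(j,j'\notin I\cup I'\). Take \(\xi=\xi^i\), and let \(H\) be diagonal with two nonzero entries \(1,-1\). If these are in positions \(j,j'\), then \((V_I,V_{I'})=B(2\chi\mu,-2\mu)\). If they are in positions \(i',j'\), then \((V_I,V_{I'})=B(2\chi\mu,1-2\mu)\). These two vectors are independent.
\end{proof}

\begin{lemma}\label{lem:oscillation}
Fix \(k\), a metric \(g\in\mathcal N\), a point \(y\in U\), an admissible pair \((\xi,H)\) at \(y\), and a subspace \(\TT'\subset\TT\) of finite codimension. There are \(h_i\in\TT'\), tending uniformly to zero and with supports shrinking to \(y\), such that for all \(j\)-forms \(u,v\) that are smooth and closed near \(y\),
\[
 \lim_{i\to\infty}(S_{h_i}u,v)=
 \begin{cases}\langle V(\xi,H)u(y),v(y)\rangle,&j=k,\\0,&k<j<N.\end{cases}
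\]
\end{lemma}
\begin{proof}
Only the germs of \(u,v\) at \(y\) matter, so we may take them to be global exact forms. By \eqref{eq:green}, Proposition~\ref{prop:CKL} and polarization, \((S_hu,v)=(h,\mathcal Ph)_g\) for a real symmetric classical pseudodifferential operator \(\mathcal P\) of order \(2(N-j)\), depending continuously and bilinearly on \(u,v\). For \(u=v\) it equals \(\mathbb H-2\mathcal F^*G\mathcal F\) up to a smoothing operator. When \(j=k\), the terms containing \(\chi^2\) cancel, as in \cite[Proposition 5.1]{CKL}, and
\[
 \langle H,\sigma(\mathcal P)(y,\xi)H\rangle=2\langle V(\xi,H)u(y),v(y)\rangle .
\]

Extend \(\xi\) and \(H\) with constant coefficients in coordinates about \(y\). For large \(i\), fix a space of test functions of dimension \(1+\codim\TT'\) supported in the ball of radius \(1/i\). For each \(\lambda\) it contains a function \(\zeta\) with \(\|\zeta\|_{L^2}=1\) such that
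\[
 h=\lambda^{-m}\zeta\cos(\lambda\xi\cdot x)H\in\TT' .
\]
The action of a pseudodifferential operator on oscillating functions gives
\[
 (h,\mathcal Ph)_g=\tfrac12\lambda^{2(k-j)}\int\zeta^2\langle H,\sigma(\mathcal P)(x,\xi)H\rangle\,dV_g
 +O\bigl(\lambda^{-1}\|u\|_{C^l}\|v\|_{C^l}\bigr).
\]
Here \(l\) is fixed, and the implied constant depends on \(i\) but not on \(\zeta,u,v\). Let \(h_i\) be this tensor, with \(\lambda\ge i\) so large that \(|h|\le1/i\) and the error is at most \(\|u\|_{C^l}\|v\|_{C^l}/i\). Since \(\zeta^2dV_g\) tends to the unit mass at \(y\), the limits are as stated.
\end{proof}

\subsection{Differentiating relations}\label{subsec:relations}
For the rest of this section, suppose that Theorem~\ref{thm:transversal} is false. Fix \(p\) such that \(\Sigma\) is not covered by countably many submanifolds of codimension \(p\), and call a set \emph{small} if it has such a cover. Remove from \(\Sigma\) all its small relatively open subsets. By second countability the part removed is small. The remainder \(Y\) is therefore nonempty, and none of its nonempty relatively open subsets is small. To \emph{shrink} \(Y\) means to replace it by such a subset.

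Choose \(g_*\in Y\) at which the corank of \eqref{eq:variation-map} is least, and use the reduction at \(g_*\). Finitely many of the equations \eqref{eq:relations}, independent at \(g_*\), define \(\mathcal R_{g_*}\). Near \(g_*\) they define a smooth vector bundle whose fibers contain \(\mathcal R_g\). By minimality, the fiber equals \(\mathcal R_g\) when \(g\in Y\). Let \(c(g)\) be a smooth nonvanishing local section, and shrink \(Y\) into its domain. Let \(k\) be the least degree for which \(c_k\) is not identically zero on \(Y\), and shrink \(Y\) so that \(c_k\) has no zeros on it. For a basis \(\{u_a\}\) of \(E^k\), put
\[
 C_g(x,x')=\sum_{a,b}c_k^{ab}(g)\,u_{a,g}(x)\otimes u_{b,g}(x').
\]
Then
\begin{equation}\label{eq:nonzero}
 0\ne C_g\in\Sym^2\HH^k_g\qquad(g\in Y).
\end{equation}

At \(g\in Y\), consider the differentials of all smooth functions defined near \(g\) that vanish on \(Y\). They span a space of dimension less than \(p\), since otherwise a neighborhood of \(g\) in \(Y\) would be small. Shrink \(Y\) about a point where this dimension is largest. We obtain functions \(\Psi_1,\dots,\Psi_l\) that vanish on \(Y\) and whose differentials form a basis of this space at every \(g\in Y\). Choose smooth vector fields \(\eta_j\), with values in a fixed \(l\)-dimensional subspace of \(\TT\), such that \(d\Psi_i(\eta_j)=\delta_{ij}\). Let \(\TT_g\subset\TT\) be the common kernel of \(dc\) and the \(d\Psi_j\) at \(g\). It has finite codimension.

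If a smooth function \(\Phi\) vanishes on \(Y\), then so does \(d\Phi(h)-\sum_jd\Psi_j(h)\,d\Phi(\eta_j)\), for each fixed \(h\in\TT\). The differentials of both functions annihilate \(\TT_g\). Hence, for \(g\in Y\) and \(h\in\TT_g\),
\begin{equation}\label{eq:tangent}
 d\Phi(h)=0,\qquad D^2\Phi(h,h)=\sum_jD^2\Psi_j(h,h)\,d\Phi(\eta_j).
\end{equation}

\begin{lemma}\label{lem:first-relation}
For all \(g\in Y\), \(y\in U\) and \(V\in\VV\), we have \(\tr(VC_g(y,y))=0\).
\end{lemma}
\begin{proof}
For fixed \(h\), the function \(\sum_j\langle\dot\sfq^j_g,c_j(g)\rangle\) of \(g\) vanishes on \(Y\). If \(h\in\TT_g\), then \eqref{eq:tangent} gives \(\sum_{j\ge k}\langle\ddot\sfq^j_g,c_j(g)\rangle=0\). Insert the sequence of Lemma~\ref{lem:oscillation} and use \eqref{eq:derivatives}. Only the degree \(k\) survives in the limit.
\end{proof}

On a coordinate neighborhood \(D\subset U\), consider scalar expressions of the form
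\[
 (\mathcal D_gC)(x)=\sum_\alpha\bigl\langle a_\alpha(x,g(x)),\,\partial_{x'}^\alpha C(x,x')|_{x'=x}\bigr\rangle,
\]
where the sum is finite and the coefficients are smooth. The next lemma produces new relations from old ones.

\begin{lemma}\label{lem:propagation}
Suppose that \(\mathcal D_gC_g=0\) on \(D\) for all \(g\in Y\). For \(g\in Y\), \(y\in D\) and \(V\in\VV\), put
\[
 \widetilde C(x,x')=\Gamma(x,y)VC_g(y,x')+C_g(x,y)V\Gamma(y,x').
\]
Then the function \(\mathcal D_g\widetilde C\) on \(D\setminus\{y\}\) extends smoothly across \(y\).
\end{lemma}
\begin{proof}
We may assume \(V=V(\xi,H)\). Put \(\Phi_x(g)=(\mathcal D_gC_g)(x)\). At the given metric, let \(\mathscr F\subset C^\infty(D)\) be the finite-dimensional space spanned by the functions \(x\mapsto d\Phi_x(\eta_j)\) and \(\mathcal D_g(u_{a,g}\otimes u_{b,g})\). Let \(h\in\TT_g\). Then \(\dot c=0\), and outside \(\supp h\) the coefficients of \(\mathcal D\) do not vary. By \eqref{eq:tangent}, the function
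\begin{equation}\label{eq:second-derivative}
 \mathcal D_g\sum_{a,b}c_k^{ab}\bigl(\ddot u_{a,g}\otimes u_{b,g}+2\dot u_{a,g}\otimes\dot u_{b,g}+u_{a,g}\otimes\ddot u_{b,g}\bigr)
\end{equation}
agrees on \(D\setminus\supp h\) with an element of \(\mathscr F\).

Take \(h=h_i\) from Lemma~\ref{lem:oscillation}. For \(x\ne y\), the columns of \(\partial_x^\alpha\Gamma(\cdot,x)\) are smooth closed forms near \(y\). So \eqref{eq:derivatives} and that lemma give
\[
 \partial^\alpha\ddot u_{a,g}(x)\longrightarrow-\partial_x^\alpha\Gamma(x,y)Vu_{a,g}(y).
\]
After integration by parts, \(\partial^\alpha\dot u_{a,g}(x)\) is the integral of \(h_i\) against a fixed smooth tensor, so it tends to zero. Thus \eqref{eq:second-derivative} converges to \(-\mathcal D_g\widetilde C\) at every point of \(D\setminus\{y\}\). An element of \(\mathscr F\) is determined by its values at finitely many such points. The corresponding elements of \(\mathscr F\) therefore converge in \(\mathscr F\), and their limit extends \(-\mathcal D_g\widetilde C\).
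\end{proof}

\subsection{Vanishing along the diagonal}

\begin{lemma}\label{lem:diagonal}
For all \(g\in Y\) and \(y\in U\), we have \(C_g(y,y)=0\).
\end{lemma}
\begin{proof}
Let \(\mathcal A\) be the space of symmetric endomorphisms \(A\) of \(\Lambda^k\R^n\) such that \(\tr(AC_g(y,y))=0\) for all \(g\in Y\), all \(y\in U\) and all \(g\)-orthonormal frames at \(y\). It is \(O(n)\)-invariant, and it contains \(\VV\ne0\) by Lemma~\ref{lem:first-relation}. Its stabilizer
\[
 \mathfrak g=\{T\in\operatorname{End}\Lambda^k:AT+T^tA\in\mathcal A\text{ for all }A\in\mathcal A\}
\]
is a Lie algebra containing \(\mathfrak{so}(n)\).

Given \(g\), \(y\) and an orthonormal frame at \(y\), choose coordinates centered at \(y\) that induce this frame. For \(A\in\mathcal A\), apply Lemma~\ref{lem:propagation} to \(\tr(AC(x,x))\), computed in the Gram--Schmidt frame of these coordinates. If \(|z|=1\) and \(t\downarrow0\), then \eqref{eq:green-asymptotics} gives
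\[
 \tr\bigl(A\widetilde C(tz,tz)\bigr)=2\kappa t^{-2k}\tr\bigl(AR_zVC_g(y,y)\bigr)+o(t^{-2k}).
\]
The left side is bounded, so the trace on the right vanishes. Hence \(R_zV\in\mathfrak g\) for all \(z\) and all \(V\in\VV\). Since \(\sum_iR_{\xi^i}=n-2k\ne0\), it follows that \(V\) and \(P_{\xi^i}V\) belong to \(\mathfrak g\).

For diagonal \(V\), the elements \(P_{\xi^i}V\) are commuting diagonal matrices, and \(\mathfrak g\) is the sum of its weight spaces under their adjoint action. The matrix unit \(\mathbf e_{I,I'}\), \(I\ne I'\), has weight
\[
 (i,V)\longmapsto1_I(i)V_I-1_{I'}(i)V_{I'}.
\]
By Lemma~\ref{lem:separation}, this is a nonzero functional of \(V\) exactly when \(i\in I\cup I'\). An infinitesimal rotation in the \((j,j')\)-plane acts by
\[
 \sum_L\pm\bigl(\mathbf e_{L\cup j,\,L\cup j'}-\mathbf e_{L\cup j',\,L\cup j}\bigr),
\]
where \(L\) ranges over the \((k-1)\)-element sets containing neither \(j\) nor \(j'\). The matrix units in this sum have distinct weights: the weight determines \(L\), and the two units with the same \(L\) have opposite nonzero weights. So each of them lies in \(\mathfrak g\). Any two \(k\)-element sets are joined by a chain of single exchanges, so these units generate \(\mathfrak{sl}(\Lambda^k)\). This algebra acts irreducibly on symmetric bilinear forms. Hence \(\mathcal A\) contains every symmetric endomorphism.
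\end{proof}

\begin{lemma}\label{lem:flat}
For all \(g\in Y\) and \(y\in U\), the double form \(C_g\) vanishes to infinite order at \((y,y)\).
\end{lemma}
\begin{proof}
Suppose that, for all \(g\in Y\), the derivatives of \(C_g\) of order less than \(r\) vanish on the diagonal of \(U\). By Lemma~\ref{lem:diagonal} this holds for \(r=1\). Fix \(g\) and \(y\), and take coordinates centered at \(y\) in which \(g(0)\) is Euclidean. The Taylor polynomial of \(C_g\) of degree \(r\) at \((0,0)\) has the form \(C_r(x-x')\), with \(C_r\) homogeneous of degree \(r\). We must show that \(C_r=0\).

Fix a unit vector \(z\), and apply Lemma~\ref{lem:propagation} to the components of \((z\cdot\partial_{x'})^{r-1}C\). For \(t,t'>0\), the leading part of \(\widetilde C(tz,t'z)\) is
\[
 \kappa\bigl\{t^{-2k}(-t')^rR_zVC_r(z)+t^r(t')^{-2k}C_r(z)VR_z\bigr\}.
\]
By \eqref{eq:green-asymptotics}, the value of \((z\cdot\partial_{x'})^{r-1}\widetilde C\) at \((tz,tz)\) is therefore
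\[
 (-1)^r\kappa t^{1-2k}\bigl\{r!\,R_zVC_r(z)-(2k)_{r-1}C_r(z)VR_z\bigr\}+o(t^{1-2k}).
\]
This is bounded and \(1-2k<0\), so the expression in braces vanishes. Multiply it by \(R_z\) on both sides. With \(T=r!\,C_r(z)R_z\) and \(T'=(2k)_{r-1}R_zC_r(z)\), we get \(VT=T'V\) for all \(V\in\VV\). For diagonal \(V\) this reads \(V_IT_{II'}=T'_{II'}V_{I'}\). By Lemma~\ref{lem:separation}, \(T\) is diagonal in the basis \(\{\xi^I\}\), for every orthonormal basis \(\{\xi^i\}\). Thus every decomposable unit form is an eigenvector of \(T\). These forms make up a connected spanning set, so \(T\) is scalar.

By \eqref{eq:flat-kernel}, it follows that \(C_r(x)=\psi(x)\EE(x)\), where \(\psi\) is smooth on \(\R^n\setminus\{0\}\) and homogeneous of degree \(r+2k\). The columns of \(C_r\) are closed because those of \(C_g(\cdot,0)\) are. The columns of \(\EE\) are closed and span \(\Lambda^k\) at each point. Hence \(d\psi\wedge\Lambda^k=0\), so \(\psi\) is constant. By homogeneity, \(\psi=0\).
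\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
We saw in Section~\ref{sec:reduction} that \(\Sigma\) is closed. If it does not have infinite codimension, construct \(Y\) as above and take \(g\in Y\). By Lemma~\ref{lem:ucp}, there is \(y\in U\) at which the Taylor series map is injective on \(\HH^k_g\). Its tensor square is injective on \(\HH^k_g\otimes\HH^k_g\). Lemma~\ref{lem:flat} then gives \(C_g=0\), contrary to \eqref{eq:nonzero}.
\end{proof}

Together with Lemma~\ref{lem:generic} and Proposition~\ref{prop:local}, the theorem has the following consequence.

\begin{corollary}\label{cor:avoid}
For a compact manifold \(P\), a residual set of families \(P\to\MM\) avoid \(\Sigma\) and meet only types with \(\cod(\nu,\rho)\le\dim P\). In particular, the metrics with \(\nu_k=0\) for all \(k\) are open and dense in \(\MM\).
\end{corollary}

\section{The point model and prescribed nullity}\label{sec:existence}

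\subsection{The point model}
Fix \(k\) and a nonzero \(SO(n)\)-orbit \(\mathcal O\subset\Lambda^k\R^n\). A \emph{configuration} is a finite family \((z_a,p_a)_{a\in A}\) of distinct points \(z_a\in\R^n\) and forms \(p_a\in\mathcal O\). Its \emph{interaction matrix} is the symmetric matrix
\[
 \mathsf E_{ab}=\langle p_a,\EE(z_a-z_b)p_b\rangle\quad(a\ne b),\qquad\mathsf E_{aa}=0 .
\]
The symmetric matrices of nullity \(\nu\) form a submanifold, whose normal space at a matrix is the space of symmetric bilinear forms on its kernel. We say that a smooth family of symmetric matrices has \emph{nullity \(\nu\) transversally} at a parameter value if it meets this submanifold transversally there. Every \(C^1\)-close family of symmetric matrices then has the same property at a nearby value.

\begin{proposition}\label{prop:model}
For every \(\nu\ge0\) there is a configuration for which the family \(\tau\mapsto\diag(\tau)-\mathsf E\), \(\tau\in\R^A\), has nullity \(\nu\) transversally at some \(\tau\).
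\end{proposition}

We prove this in Section~\ref{sec:model}. Here we realize the model by metrics.

\subsection{Resonant metrics}

\begin{lemma}\label{lem:index}
For each \(k\), the negative index of \(q^k_g\) on exact forms is unbounded on \(\MM\).
\end{lemma}
\begin{proof}
On the flat torus take \(e=dx^2\wedge\dots\wedge dx^{k+1}\) and \(H=\diag(0,\dots,0,1,-1)\). Since \(k+1\le n-2\), we have \(H^\sharp e=0\). Let \(g_t\) be the flat metric plus \(tH\cos x^1\). The function \(q_{g_t}(e,e)\) vanishes at \(t=0\) and is even in \(t\), by translation in \(x^1\). By Proposition~\ref{prop:CKL}, its second derivative at zero is \(-2\mu B(2\pi)^n\). Fix a small \(t\) for which it is negative.

For large \(L\in2\pi\mathbb N\), let \(\gamma_L\) be a metric on \(\R^n\) that equals the lift of \(g_t\) on \([-L,L]^n\) and is Euclidean outside \([-L-1,L+1]^n\). We choose it with bounds on \(\gamma_L^{-1}\) and on all derivatives that are independent of \(L\). Let \(e_1\) be the exterior derivative of a compactly supported form, with \(e_1=e\) on \([-2,2]^n\), and let \(e_L\) have the components \(e_1(x/L)\). Then, for some \(c>0\),
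\[
 q_{\gamma_L}(e_L,e_L)=-cL^n+O(L^{n-1})+O(L^{n-2m}),
\]
which is negative for large \(L\). A metric in \(\MM\) can contain any number of disjoint isometric copies of a ball containing the support of the primitive of \(e_L\).
\end{proof}

Let \(\BB\) be the open unit ball in \(\R^n\). In the next lemma, \(\EE_j\) denotes the operator \(\EE\) in degree \(j\).

\begin{lemma}\label{lem:resonator}
For each \(k\) there is a smooth family of metrics \(\gamma_t\) on \(\R^n\), defined for small \(|t|\) and Euclidean outside a fixed compact subset of \(\BB\), with the following properties. Put \(W_j(t)=Q_{j,\gamma_t}-\Delta^{N-j}\). The operator \(1+W_j(0)\EE_j\) on \(L^2(\BB;\Lambda^j)\) is invertible for \(j\ne k\), \(1\le j<N\). For \(j=k\) it is Fredholm of index zero, its kernel is spanned by one form \(\varphi\in C_c^\infty(\BB;\Lambda^k)\), and its range is orthogonal to \(f=\EE_k\varphi\). Moreover,
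\[
 (W_k'(0)f,f)=1,\qquad\int\varphi\,dx\ne0 .
\]
\end{lemma}
\begin{proof}
Consider the metrics on \(S^n\) that are round outside an open hemisphere. The index of \(q^k_g\) on exact forms is finite and lower semicontinuous, and it is locally constant where \(\nu_k=0\). By Lemma~\ref{lem:index} and Corollary~\ref{cor:avoid}, there is a path of transversal metrics with \(\cod\le1\) along which this index changes. Some metric \(\gamma\) on the path therefore has \(\nu_k=1\) and \(\nu_j=0\) for \(j\ne k\). Let \(f\) span \(\ker J^k_\gamma\). By transversality there is a variation \(\gamma_t\) with \(\dot q(f,f)=1\). By Lemma~\ref{lem:ucp}, \(f\) is nonzero at some point outside the closed hemisphere. Project stereographically from this point, dilate, and rescale conformally. This gives metrics \(\gamma_t\) on \(\R^n\) of the stated form, and \(|f(x)|\) is comparable to \(|x|^{-2k}\) at infinity.

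Fix any degree \(j\), and write \(W=W_j(0)\), \(\EE=\EE_j\) and \(m=N-j\). For \(0\le s\le1\) and \(|\xi|=1\), the principal symbol of \(1+sW\EE\) is \(1+s\sigma(W)P_\xi\). It is block triangular with respect to \(\ker P_\xi\oplus\im P_\xi\). Its diagonal blocks are the identity and the compression of \(1-s+s\sigma(Q_\gamma)\), which is positive definite. The coefficients of \(W\) have compact support in \(\BB\), so these elliptic operators of order zero are Fredholm on \(L^2(\BB)\). Their index is that of the identity.

An element \(\phi\) of \(\ker(1+W\EE)\) is smooth and compactly supported in \(\BB\). The form \(u=\EE\phi\) is closed, and \(\delta Q_\gamma u=\delta(\phi+Wu)=0\). By the description of \(\EE\) in terms of inversions, \(u\) extends smoothly to \(S^n\), where it is exact. So \(u\in\ker J^j_\gamma\), and \(\phi=-Wu\). Conversely, given \(u\in\ker J^j_\gamma\), put \(\phi=-Wu\). Then \(u-\EE\phi\) is closed, is annihilated by \(\delta\Delta^m\), and tends to zero at infinity. It is therefore annihilated by \(\Delta^{m+1}\) and vanishes by Liouville's theorem. Hence \(\EE\) maps \(\ker(1+W\EE)\) isomorphically onto \(\ker J^j_\gamma\).

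For \(j=k\) put \(\varphi=-Wf\). By symmetry, \(((1+W\EE)\phi,f)=(\phi,f-\EE\varphi)=0\) for all \(\phi\). Finally, \(f(x)=\EE(x)\int\varphi+O(|x|^{-2k-1})\), so \(\int\varphi\ne0\).
\end{proof}

\subsection{Inserting the resonant metrics}

\begin{proposition}\label{prop:large}
For every integer \(\nu\ge1\), there is a transversal metric in \(\MM\) with \(\nu_k=\nu\) for all \(1\le k<N\).
\end{proposition}
\begin{proof}
Choose \(g\in\MM\) that is Euclidean on a small coordinate ball \(D\subset U\) centered at the origin. By Corollary~\ref{cor:avoid}, applied with \(U\setminus\overline D\) in place of \(U\), we may assume that \(\nu_k(g)=0\) for all \(k\). In each degree let \(\Gamma\) be the Green operator of \(q_g\) on the space of all exact forms. On \(D\times D\), the symmetric kernel \(\Gamma(x,y)-\EE(x-y)\) is annihilated by \(d\) and \(\delta\Delta^m\) in each variable, hence by the elliptic operator \(\Delta_x^{m+1}+\Delta_y^{m+1}\). It is therefore smooth.

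For each degree \(j\), take the family in Lemma~\ref{lem:resonator} and apply Proposition~\ref{prop:model} to the orbit of \(\int\varphi\). This gives a configuration \(A_j\) and a parameter \(\tau^0_j\). Translate the configurations so that all their points are distinct, and let \(A\) be their union. For \(a\in A_j\), let \(\gamma^a_t,\varphi_a,f_a\) be the data of Lemma~\ref{lem:resonator} in degree \(j\), rotated so that \(\int\varphi_a=p_a\). For small \(\eps>0\), the maps
\[
 \pi_a:\BB\to D,\qquad\pi_a(x)=\eps z_a+\eps^2x,
\]
have disjoint images. For \(\tau\in\R^A\) near \(\tau^0=(\tau^0_j)\), define \(g'=g'(\eps,\tau)\in\MM\) to be \(g\) outside these images, and by
\[
 \pi_a^*g'=\eps^4\gamma^a_{t_a},\qquad t_a=\eps^{2j}\tau_a\quad(a\in A_j).
\]

Fix a degree \(k\). By scale invariance, the pullback of \(W=Q_{g'}-Q_g\) by \(\pi_a\) is \(W_a(t_a)=Q_{k,\gamma^a_{t_a}}-\Delta^m\). Let \(\phi\) be a source supported in the small balls, with pullbacks \(\phi_a\in L^2(\BB)\), and put \(e=\Gamma\phi\). Pulling back a double \(k\)-form by \(\pi_a\times\pi_b\) multiplies its components by \(\eps^{4k}\). So \eqref{eq:flat-kernel} gives
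\[
 e_a:=\pi_a^*e=\EE\phi_a+\eps^{2k}\sum_bT^\eps_{ab}\phi_b .
\]
The kernels \(T^\eps_{ab}(x,y)\) are smooth in \((\eps,x,y)\), including at \(\eps=0\). There they are constant, with \(T^0_{aa}=0\) and \(T^0_{ab}=\EE(z_a-z_b)\) for \(a\ne b\).

For \(a\in A_k\), fix \(\theta_a\in C_c^\infty(\BB;\Lambda^k)\) with \((\theta_a,f_a)=1\). Given \(v\in\R^{A_k}\), consider the following system for \((\phi_a)_{a\in A}\) and \(s\in\R^{A_k}\):
\begin{equation}\label{eq:bordered}
\begin{aligned}
 \phi_a+W_a(t_a)e_a&=s_a\theta_a,\quad(\theta_a,e_a)=v_a&&(a\in A_k),\\
 \phi_a+W_a(t_a)e_a&=0&&(a\notin A_k).
\end{aligned}
\end{equation}
At \(\eps=0\) it decouples and has index zero. Pairing the first equation with \(f_a\) gives \(s_a=0\). By Lemma~\ref{lem:resonator}, the only solution is then \(\phi_a=v_a\varphi_a\) for \(a\in A_k\) and \(\phi_a=0\) otherwise. Hence \eqref{eq:bordered} is uniquely solvable for small \(\eps\), and the solution is smooth in \((\eps,\tau)\). Write \(s=\mathsf S_kv\) and \(e=e(v)\).

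Let \(\eps>0\). For every exact form \(u\),
\[
 q_{g'}(e(v),u)=(\phi+We(v),u)=\sum_{a\in A_k}s_a(\theta_a,\pi_a^*u).
\]
In particular,
\begin{equation}\label{eq:effective}
 q_{g'}(e(v),e(v'))=\langle\mathsf S_kv,v'\rangle,
\end{equation}
so \(\mathsf S_k\) is symmetric. Also, the injective map \(v\mapsto e(v)\) sends \(\ker\mathsf S_k\) into \(\ker J^k_{g'}\). It is onto this kernel: if \(e\in\ker J^k_{g'}\) and \(\phi=-We\), then \(e=\Gamma\phi\), and \eqref{eq:bordered} holds with \(s=0\) and \(v_a=(\theta_a,e_a)\).

Pair the first equation of \eqref{eq:bordered} with \(f_a\), which annihilates the range of \(1+W_a(0)\EE\). This gives
\[
 s_a=\bigl((W_a(t_a)-W_a(0))\EE\phi_a,f_a\bigr)+\eps^{2k}\sum_b\bigl(W_a(t_a)f_a,T^\eps_{ab}\phi_b\bigr).
\]
Here \(t_a=\eps^{2k}\tau_a\), \((W_a'(0)f_a,f_a)=1\) and \(W_a(0)f_a=-\varphi_a\). Therefore \(\eps^{-2k}\mathsf S_k\) extends smoothly to \(\eps=0\), with value
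\[
 \diag(\tau|_{A_k})-\mathsf E^{(k)},
\]
where \(\mathsf E^{(k)}\) is the interaction matrix of \(A_k\).

These limits depend on disjoint sets of parameters. At \(\tau^0\), the tuple of limits thus meets the product of the submanifolds of nullity \(\nu\) transversally. For a fixed small \(\eps>0\), the same holds for the tuple \((\mathsf S_k)_k\) at some \(\tau\) near \(\tau^0\). The corresponding metric \(g'\) has \(\nu_k=\nu\) for all \(k\). Differentiate \eqref{eq:effective} in \(\tau\), with \(v,v'\in\ker\mathsf S_k\). The derivatives of \(e(v)\) and \(e(v')\) are exact and contribute nothing. So the first variations of the forms \(q^k\) at \(g'\) fill \(\bigoplus_k\Sym^2(\ker J^k_{g'})^*\). In the reduction at \(g'\), the equations \(\sfq^k|_K=0\) therefore define a nonempty submanifold of finite codimension, on which \(\nu_k=\nu\) for all \(k\). By Lemma~\ref{lem:generic} and Theorem~\ref{thm:transversal}, it is not contained in \(\Sigma\).
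\end{proof}

\subsection{Proof of the main theorem and corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:prescribe}]
By Propositions~\ref{prop:large} and~\ref{prop:local} and the bound \(\rho_k\le b_k\), there is a transversal metric \(g_*\) with \(\rho_k(g_*)=0\) and \(\nu_k(g_*)\ge\nu_k+b_k\) for all \(k\). Use the reduction at \(g_*\). Since \(F_0=F\), the submersion \eqref{eq:submersion} records the entire reduced forms.

Fix a degree. The form \(\sfq_{g_*}\) vanishes on \(K\times E\). Identify \(F\) with \(H^k(M;\R)\), and extend \(\beta_k\) to \(F\). Put \(l=\dim K-\nu_k\ge b_k\), and write
\[
 \sfq_{g_*}(w,w)=\beta_k(w,w)+\sum_{i=1}^l\sigma_i\ell_i(w)^2\qquad(w\in F),
\]
with \(\sigma_i=\pm1\) and \(\ell_i\in F^*\), possibly zero. Choose \(\ell_1',\dots,\ell_{\nu_k}'\in F^*\) with common kernel \(Z_k\), and choose linear coordinates \((x,x')\in\R^l\times\R^{\nu_k}\) on \(K\). As \(t\to0\), the quadratic form
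\[
 \beta_k(w,w)+\sum_i\sigma_i\bigl(\ell_i(w)+tx_i\bigr)^2+2t\sum_jx_j'\ell_j'(w)
\]
on \(E\) tends to \(\sfq_{g_*}\). For small \(t\ne0\), these forms are therefore the reduced forms of one metric \(g\notin\Sigma\), in all degrees simultaneously. The orthogonal complement of \(K\) is given by \(w\in Z_k\) and \(tx_i=-\ell_i(w)\), with \(x'\) arbitrary. On this complement the quadratic form equals \(\beta_k(w,w)\). The first assertion now follows from \eqref{eq:harmonics}.

The transversal metrics with all \(\nu_k=0\) are open and dense by Corollary~\ref{cor:avoid}. On this set every \(J^k_g\) is bijective, and \eqref{eq:submersion} is the map that assigns to \(g\) its \(Q\)-pairings on cohomology. This map is a submersion, so the preimage of the nondegenerate pairings is open and dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:transversal} and Proposition~\ref{prop:local} give everything except nonemptiness. That follows from Corollary~\ref{cor:prescribe}, with any subspaces \(Z_k\) of codimension \(\rho_k\).
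\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
The first assertion is contained in Corollary~\ref{cor:avoid}. If \(\cod(\nu,\rho)\le d\), choose a family that meets the nonempty submanifold of Theorem~\ref{thm:main} transversally at an interior point of \(P\). Every nearby family meets it as well.
\end{proof}

\section{Calculations for the point model}\label{sec:model}

We prove Proposition~\ref{prop:model} by adding one null vector at a time. Each new null vector is carried by a small cluster whose multipole moments vanish to high order.

\subsection{A cluster with vanishing moments}
Let \(\mathcal P_s\) be the space of \(k\)-forms on \(\R^n\) with polynomial coefficients of degree at most \(s\). A configuration defines a linear map
\[
 \ev:\mathcal P_s\to\R^A,\qquad(\ev u)_a=\langle p_a,u(z_a)\rangle .
\]
For \(v\in\R^A\), put \(f_v(x)=\sum_av_a\EE(x-z_a)p_a\). This form is real analytic away from the points \(z_a\), and it is unbounded near \(z_a\) if \(v_a\ne0\). If \(w\in\R^A\) has no zero entry, put
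\[
 \mathsf M(w)=\diag\bigl((\mathsf Ew)_a/w_a\bigr)-\mathsf E,
\]
so that \(\mathsf M(w)w=0\).

\begin{lemma}\label{lem:cluster}
For every \(s\ge0\) there are a configuration and a vector \(w\) with no zero entry such that \(\ev\) is injective, \(w\perp\ev\mathcal P_s\), and \(\ker\mathsf M(w)=\R w\).
\end{lemma}
\begin{proof}
We start from the alternating polygon of \cite{GN}. Since \(\sum_iR_{dx^i}=n-2k\ne0\), there is \(p_0\in\mathcal O\) with \(\langle p_0,R_{dx^2}p_0\rangle\ne0\). Let \(O_\theta\) be the rotation by \(\theta\) in the \((x^1,x^2)\)-plane. Fix an integer \(L>s+1\), and for \(a\in\mathbb Z/2L\) put
\[
 \theta_a=\pi a/L,\qquad z_a=O_{\theta_a}(1,0,\dots,0),\qquad p_a=O_{\theta_a}p_0,\qquad w^0_a=(-1)^a .
\]
For \(u\in\mathcal P_s\), the entry \((\ev u)_a\) is a trigonometric polynomial in \(\theta_a\) of degree at most \(s+1\). Hence \(w^0\perp\ev\mathcal P_s\).

The reflection that exchanges \(z_0\) and \(z_a\) acts on forms by \(O_{\theta_a}R_{dx^2}\). So \(\mathsf E\) is the circulant matrix with
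\[
 \mathsf E_{a0}=\kappa\langle p_0,R_{dx^2}p_0\rangle(2-2\cos\theta_a)^{-k}\qquad(a\ne0).
\]
Up to a common nonzero factor, its eigenvalues are
\[
 \lambda_k(j)=\sum_{a\ne0}\frac{\cos j\theta_a}{(2-2\cos\theta_a)^k},\qquad j\in\mathbb Z/2L,
\]
and \(w^0\) corresponds to \(j=L\). We claim that \(\lambda_k\) is strictly decreasing on \(\{0,\dots,L\}\) for every \(k\ge1\). Each \(\lambda_k\) is even and has mean zero, and \(2\lambda_k(j)-\lambda_k(j+1)-\lambda_k(j-1)=\lambda_{k-1}(j)\). Summing gives
\[
 2\bigl(\lambda_k(j)-\lambda_k(j+1)\bigr)=\sum_{|i|\le j}\lambda_{k-1}(i),\qquad0\le j<L .
\]
The right side is positive if \(\lambda_{k-1}\) is nonincreasing and nonconstant on \(\{0,\dots,L\}\). This holds for \(\lambda_0(j)=2L\delta_{j0}-1\), and the claim follows by induction. The eigenvalue with \(j=L\) is therefore simple, and \(\ker\mathsf M(w^0)=\R w^0\).

It remains to make \(\ev\) injective. The orbit \(\mathcal O\) is connected and spans \(\Lambda^k\), since \(SO(n)\) acts irreducibly for \(k<N\). By analyticity, the pairs \((z,p)\) with \(z\) off the polygon and \(\langle p,f_{w^0}(z)\rangle\ne0\) form an open dense subset of \(\R^n\times\mathcal O\). Among them choose two finite sets, with all points distinct, each of which gives a basis of \(\mathcal P_s^*\) by evaluation. Each of these functionals is a combination of the others. So they satisfy a linear relation whose coefficients \(u_b\) are all nonzero.

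Add these pairs to the configuration and put \(w=(w^0,tu)\), with \(t\ne0\). Then \(\ev\) is injective and \(w\perp\ev\mathcal P_s\). As \(t\to0\), the diagonal entries of \(\mathsf M(w)\) at the new points are
\[
 \frac{\langle p_b,f_{w^0}(z_b)\rangle+O(t)}{tu_b},
\]
and tend to infinity in absolute value. All other entries converge. The block of the new points is thus invertible for small \(t\), and its Schur complement converges to the matrix \(\mathsf M(w^0)\) of the polygon. Hence \(\mathsf M(w)\) has nullity at most one for small \(t\ne0\).
\end{proof}

\subsection{Increasing the nullity}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
By duality, the family \(\diag(\tau)-\mathsf E\) is transversal at \(\tau\) exactly when entrywise multiplication
\begin{equation}\label{eq:product}
 \Sym^2\ker(\diag(\tau)-\mathsf E)\longrightarrow\R^A
\end{equation}
is injective. We argue by induction, starting with the empty configuration for \(\nu=0\).

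Let \(A\) be a configuration for \(\nu\), with interaction matrix \(\mathsf E\), translated so that the origin is not one of its points. For \(v\ne0\), the form \(f_v\) vanishes to finite order at the origin. Choose a basis \(\{v^i\}\) of \(\R^A\) adapted to the filtration by this order. The lowest-order Taylor terms \(u_i\) of the \(f_{v^i}\) are then linearly independent. Let \(d_i\) be their degrees. Take a configuration \(A'\) and a vector \(w\) from Lemma~\ref{lem:cluster}, with \(s\ge d_i\) for all \(i\). Adjoin to \(A\) the pairs \((\eta z_b,p_b)\), \(b\in A'\), with \(\eta>0\) small.

The off-diagonal block \(\mathsf C:\R^A\to\R^{A'}\) of the new interaction matrix is \((\mathsf Cv)_b=\langle p_b,f_v(\eta z_b)\rangle\). It is bounded as \(\eta\to0\), and
\[
 \eta^{-d_i}\mathsf Cv^i\longrightarrow\ev u_i .
\]
The limits are linearly independent and orthogonal to \(w\). Hence \(\mathsf C\) is injective for small \(\eta\), and the orthogonal projection \(w_\eta\) of \(w\) onto \((\im\mathsf C)^\perp\) tends to \(w\). Choose the diagonal entries on \(A'\) so that the full matrix is
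\[
 \begin{pmatrix}\diag(\tau)-\mathsf E&-\mathsf C^t\\-\mathsf C&\mathsf M'\end{pmatrix},
 \qquad\mathsf M'=\eta^{-2k}\mathsf M(w_\eta),\quad\tau\in\R^A,
\]
where \(\mathsf M\) refers to the unscaled configuration \(A'\). For small \(\eta\), the vector \(w_\eta\) has no zero entry and spans \(\ker\mathsf M'\). The inverse \(\mathsf G\) of \(\mathsf M'\) on \(w_\eta^\perp\) is \(O(\eta^{2k})\). Since \(\im\mathsf C\perp w_\eta\), the kernel of the full matrix consists of the vectors
\[
 (v,\ \mathsf G\mathsf Cv+tw_\eta),\qquad t\in\R,\quad v\in\ker\bigl(\diag(\tau)-\mathsf E-\mathsf C^t\mathsf G\mathsf C\bigr).
\]
The symmetric matrix \(\mathsf C^t\mathsf G\mathsf C\) tends to zero and is independent of \(\tau\). By the induction hypothesis, for small \(\eta\) we can choose \(\tau\) at which \(\diag(\tau)-\mathsf E-\mathsf C^t\mathsf G\mathsf C\) has nullity \(\nu\) transversally. The full matrix then has nullity \(\nu+1\).

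Finally, let \(c\) lie in the kernel of the map \eqref{eq:product} for the full matrix. By the transversality just arranged, the entries indexed by \(A\) show that \(c\) maps to zero under the symmetric square of the projection onto \(\R^A\). So \(c\) is the symmetric product of \((0,w_\eta)\) and a null vector \((v,v')\). The entries indexed by \(A'\) give \(v'=0\), because \(w_\eta\) has no zero entry. Then \(\mathsf Cv=\mathsf M'v'=0\), so \(v=0\) and \(c=0\).
\end{proof}

\end{document}
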